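# Mirror symmetry for flag varieties over local fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rietsch and Williams showed that the tropicalised superpotential of a Grassmannian recovers the sections of its line bundles. We integrate the superpotential over a non-archimedean local field instead, and do so for every flag variety $X$. We prove that the oscillatory integral is computed by an explicit compact set, a non-archimedean superpotential polytope. Our main result is an exact Gamma class formula for this integral, with arbitrary ramified equivariant parameters. For unramified parameters the integral is the generating polynomial of the equivariant Euler characteristics of the bundles $\bigwedge^jT_X\otimes\mathcal L$, whenever $\mathcal L\otimes K_X^{-1}$ is ample. For $\mathcal L=K_X$ it is an exponential sum over the residue field. For large quantum parameter it is a sum over the critical points of the superpotential, provided these are non-degenerate.

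## 1. Introduction

### 1.1

Let $X$ be a complex flag variety of dimension $d$, for example a Grassmannian. Its mirror [Ri, MR] is a family of affine varieties $Y_q$, each with a volume form $\Omega$, a map $\mathrm{wt}:Y_q\to T$ to a torus, and a superpotential $W$. These are defined over $\mathbb Z$.

One way to recover the geometry of $X$ from this data is to tropicalise $W$. For Grassmannians, Rietsch and Williams [RW] proved that the resulting polytopes are Newton–Okounkov bodies, whose lattice points count $H^0(X,\mathcal L)$. Here $q$ lies in a valued field, and its valuation is the class of $\mathcal L$. Another way is to integrate $e^{-W}\Omega$ over the positive real points. As $q\to0$, this integral is asymptotic to an integral of the Gamma class of $X$; see [GGI, Ch2].

In this paper we join the two. Over a non-archimedean local field the Gamma class formula holds exactly, and the dimension of $H^0(X,\mathcal L)$ is its first term.

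### 1.2

Let $F$ be a non-archimedean local field with ring of integers $\mathcal O$ and uniformiser $\varpi$. Its residue field $\mathbb F$ has $p$ elements, where $p$ is any prime power. Fix an additive character $\psi$ of $F$ which is trivial on $\mathcal O$ but not on $\varpi^{-1}\mathcal O$, and give $\mathcal O$ volume $1$.

The quantum parameter $q$ lies in a subtorus $Z\subset T$. Its valuation $\lambda$ is a cocharacter of $Z$, or equivalently an equivariant line bundle $\mathcal L_\lambda$ on $X$. The anticanonical bundle corresponds to a cocharacter $c_1$.

The equivariant parameter is a smooth character $\chi:T(F)\to\mathbb C^*$. For $m\ge1$ we say that $\chi$ has *level* $m$ if it is trivial on the kernel of $T(\mathcal O)\to T(\mathcal O/\varpi^m)$. It is *tame* if it has level $1$.

In Section 4 we exhaust $Y_q(F)$ by compact open sets $Y_q(R)$, for $R\in\mathbb Z$. Put
$$
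I_R(q,\chi)=\int_{Y_q(R)}\psi(W)\,\chi(\mathrm{wt})\,|\Omega| .
$$

**Theorem 1.1.** *Suppose $\chi$ has level $m$ and $\lambda+mc_1$ is nef. Then $I_R(q,\chi)=I_m(q,\chi)$ for all $R\ge m$. This common value $I(q,\chi)$ is unchanged when the Weyl group acts on $\chi$.*

The hypothesis holds for large $m$, so $I(q,\chi)$ is always defined.

### 1.3

The Gamma function of $F$ is
$$
\Gamma(\eta)=\lim_{R\to\infty}\int_{|t|\le p^R}\psi(t)\,\eta(t)\,\frac{dt}{|t|}.
$$
It is defined first for characters $\eta$ of $F^*$ with $|\eta|=|\cdot|^\sigma$ and $\sigma>0$. It continues rationally in the unramified twist of $\eta$, and its only pole is at $\eta=1$. For ramified $\eta$ it is a Gauss sum.

The torus fixed points of $X$ are indexed by cosets $\mathsf W_J\backslash\mathsf W$ in the Weyl group. The tangent weights at the base point are the coroots $\alpha^\vee$ with $\alpha\in\Phi^+\setminus\Phi_J$. The following is our main result.

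**Theorem 1.2.** *Suppose $\chi\circ\alpha^\vee\neq1$ for all roots $\alpha$. If $\chi$ is tame and $\lambda+c_1$ is ample, then*
$$
I(q,\chi)=\sum_{v\in\mathsf W_J\backslash\mathsf W}(v\chi)(q)\prod_{\alpha\in\Phi^+\setminus\Phi_J}\Gamma\big((v\chi\circ\alpha^\vee)^{-1}\big).\tag{1.1}
$$
*For $\chi$ of any level $m$, the formula holds once $\lambda$ is sufficiently ample in terms of $m$.*

The right hand side has the form of the fixed point formula for the equivariant Gamma class, with no quantum corrections. We prove more generally that $I$ factorises along every contraction of $X$ to a smaller flag variety (Theorem 6.1).

### 1.4

An unramified character of $T(F)$ is a point $s$ of the dual torus, which acts on $X$.

**Corollary 1.3.** *If $\chi$ is unramified and $\mathcal L_\lambda\otimes K_X^{-1}$ is ample, then*
$$
I(q,\chi)=\sum_{i,j}(-1)^{i+j}\,p^{-j}\,\operatorname{tr}\big(s\mid H^i(X,\textstyle\bigwedge^jT_X\otimes\mathcal L_\lambda)\big).
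$$

For nef $\lambda$ and $s=1$, the constant term in $p^{-1}$ is $\dim H^0(X,\mathcal L_\lambda)$. For a Grassmannian this is the number of lattice points of the polytope in [RW].

As an example take $X=Gr_2(\mathbb C^4)$. On a torus chart with $\Omega=\prod dt_k/t_k$ we have
$$
W=t_1+t_2+t_3+t_4+q\,\frac{t_1+t_4}{t_1t_2t_3t_4}.
$$
If $q$ is a unit, the superpotential polytope is a single point. The corollary gives
$$
I(q,1)=1-15p^{-1}+90p^{-2}-175p^{-3}+105p^{-4}.
$$
Up to sign, the coefficients are the dimensions of the spaces of polyvector fields on $X$.

### 1.5

Once $\lambda+c_1$ stops being ample, the integral changes its nature.

**Theorem 1.4.** *Let $q=q_0\,c_1(a)$ with $q_0\in Z(F)$ and $a\in F^*$.*

1. *If $q_0\in Z(\mathcal O)$, $a=\varpi^{-1}$ and $\chi$ is tame, then*
$$
I(q,\chi)=p^{-d}\sum_{y\in Y_{q_0}(\mathbb F)}\psi(\varpi^{-1}W(y))\,\chi(\mathrm{wt}(y)).
$$
2. *Suppose that $\operatorname{char}F=0$ and that the critical points of $W$ in $Y_{q_0}(F)$ are non-degenerate. Then for all sufficiently large $|a|$,*
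$$
I(q,\chi)=|a|^{-d/2}\sum_{dW(y)=0}\gamma_y(a)\,\frac{\psi(aW(y))\,\chi(\mathrm{wt}(y))}{|\det\operatorname{Hess}_yW|^{1/2}} .
$$
*The Hessian is taken in local coordinates in which $|\Omega|$ is the standard measure. The factor $\gamma_y(a)$ is the Weil index of the quadratic part of $aW$ at $y$, an eighth root of unity.*

Over $\mathbb C$ the critical scheme of $W$ is the spectrum of the quantum cohomology of $X$ [Ri, Ch1]. So the non-degeneracy in (2) holds whenever this ring is semisimple at $q_0$, and in particular for all Grassmannians.

### 1.6

Tropical superpotentials in general type go back to Berenstein and Kazhdan [BK], and [BCMN] extends [RW] to other cluster varieties. Over the reals, the integrals are the Whittaker functions of [La] and their parabolic analogues, whose Gamma asymptotics are proved in [Ch2]. Over finite fields they are related to Kloosterman sheaves in [LT], and to Bessel functions of $GL_n$ in [Ze].

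Our method comes from $p$-adic representation theory: $I(q,\chi)$ is a Bessel function of a principal series representation, on a Bruhat cell which in general is not open. The vectors $f_R$ below are those of Rodier and Howe; see [Ro, Ba, CPSS]. Stability of Bessel integrals on the open cell is due to Baruch for $GL_n$ and to Lapid and Mao [LM] in general. Finding one coefficient and deducing the others by symmetry is the method of Casselman and Shalika [CS]. The Gamma products are, up to normalisation, Shahidi's local coefficients [Sh]. Stationary phase for Kloosterman integrals appears in [JY].

For projective spaces, $I$ is a classical hyper-Kloosterman integral. For full flag varieties and very small $q$, formula (1.1) belongs to the theory just described. We claim no novelty in these two cases. The contribution here is the treatment of all parabolics, the explicit domain in Theorem 1.1, the exact range in Theorem 1.2, and the description by the geometry of $X$.

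The results are limited to flag varieties, and our bound on $\lambda$ for characters which are not tame is far from sharp.

## 2. Notation for flag varieties and their mirrors

### 2.1. The flag variety $X$

Let $G$ be a split reductive group over $\mathbb Z$ with connected centre. This is the group on the mirror side. Fix opposite Borel subgroups $B=TU$ and $B^-=TU^-$, simple roots $\alpha_i$, and a pinning $x_i,y_i$.

Let $e_i:U\to\mathbb G_a$ be the coordinate of the simple root $\alpha_i$, and put $e=\sum e_i$. Choose a cocharacter $\rho^\vee$ with $\langle\alpha_i,\rho^\vee\rangle=1$ for all $i$. We call $t\in T(F)$ *dominant* if $\alpha_i(t)\in\mathcal O$ for all $i$, and we put $\delta(t)=\prod_{\alpha>0}|\alpha(t)|$.

The elements $\bar s_i=x_i(-1)y_i(1)x_i(-1)$ define representatives $\bar v$ of all $v\in\mathsf W$ by means of reduced words. If $v\alpha_i=\alpha_j$, then $\bar v x_i(c)\bar v^{-1}=x_j(c)$; see [Sp, 9.3.5].

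Let $J$ be a set of simple roots, with Levi subgroup $L$ and longest element $w_J$. Let $Z$ be the centre of $L$, and put
$$
w=w_Jw_0,\qquad N=U\cap wU^-w^{-1},\qquad N'=U\cap w^{-1}U^-w .
$$
Then $U=NU_L=U_L'N'$, where $U_L=U\cap L$ and $U'_L=w^{-1}U_Lw$. The roots of $N$ are $\Phi^+\setminus\Phi_J$. We will often use the following fact.

(∗) *For $q\in Z$, conjugation by $q\bar w$ maps $U_L'$ onto $U_L$, preserving $e$ and the heights of roots.*

Let $X$ be the flag variety of type $J$ of the Langlands dual group. We choose its base point so that the tangent weights are the $\alpha^\vee$ with $\alpha\in\Phi^+\setminus\Phi_J$. A cocharacter $\lambda$ of $Z$ gives the line bundle $\mathcal L_\lambda$ with weight $\lambda$ at this point. It is nef if $\langle\alpha_i,\lambda\rangle\ge0$ for all $i\notin J$, and ample if these inequalities are strict. The anticanonical class is
$$
c_1=\sum_{\alpha\in\Phi^+\setminus\Phi_J}\alpha^\vee=\rho^\vee-w\rho^\vee .
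$$

### 2.2. The mirror $Y_q$

For $q\in Z$ put $Y_q=B^-\cap Uq\bar wU$. For $b=u_1q\bar wu_2\in Y_q$, let $\mathrm{wt}(b)$ be the $T$-component of $b$, and let
$$
W(b)=e(u_1)+e(u_2).
$$
This is well defined by (∗). Up to sign conventions it is the mirror of [Ri]. For Grassmannians it is isomorphic to the Plücker coordinate mirror used in [RW]; see [MR].

Every $b\in Y_q$ has a unique expression
$$
b=nq\bar wu=q\,n_0\bar wu,\qquad n=qn_0q^{-1}\in N,\quad u\in U.\tag{2.1}
$$
The map $b\mapsto n_0$ identifies $Y_q$ with an open subset of $N$. We normalise Haar measures on unipotent groups so that the integral points have volume $1$, and define
$$
|\Omega|=\delta\big(q^{-1}\mathrm{wt}(b)\big)^{-1/2}\,dn_0 .\tag{2.2}
$$

## 3. A torus chart and the volume form

Fix a reduced word $w=s_{j_1}\cdots s_{j_d}$. The roots of $N$ are $\gamma_k=s_{j_1}\cdots s_{j_{k-1}}\alpha_{j_k}$. The following lemma is well known. We include a proof because the exact Jacobian matters.

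**Lemma 3.1.** *There is a birational chart $\mathbb G_m^d\to Y_q$ on which $u=x_{j_d}(t_d)\cdots x_{j_1}(t_1)$ and $n_0$ does not depend on $q$. On it,*
$$
W=\sum_kt_k+\sum_{i\notin J}\alpha_i(q)e_i(n_0),\qquad \mathrm{wt}=q\prod_k\gamma_k^\vee(t_k)^{-1},\qquad|\Omega|=\prod_k\frac{dt_k}{|t_k|}.
$$

*Proof.* Write $n_0\bar w=x_{j_1}(a_1)\bar s_{j_1}\cdots x_{j_d}(a_d)\bar s_{j_d}$, so that $dn_0=\prod da_k$. Put $b_{d+1}=1$ and
$$
b_k=x_{j_k}(a_k)\,\bar s_{j_k}\,b_{k+1}\,x_{j_k}(t_k).
$$
We choose $a_d,\dots,a_1$ in turn so that each $b_k$ lies in $B^-$. Let $h_k$ be its $T$-component.

Let $j=j_k$, and work modulo the unipotent radical of the parabolic generated by $B^-$ and $x_j$. There $b_{k+1}=h_{k+1}y_j(c)$, where $c$ depends only on $t_{k+1},\dots,t_d$. Hence
$$
b_k=s_j(h_{k+1})\,x_j\big(\alpha_j(h_{k+1})a_k-c\big)\,\bar s_j\,x_j(t_k).
$$
In $SL_2$ we have $x(a)\bar sx(t)=\left(\begin{smallmatrix}a&at-1\\1&t\end{smallmatrix}\right)$. So we must take
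$$
a_k=\alpha_j(h_{k+1})^{-1}(c+t_k^{-1}),\qquad\text{and then}\qquad h_k=s_j(h_{k+1})\,\alpha_j^\vee(t_k)^{-1}.
$$

This gives the formula for $\mathrm{wt}=qh_1$. The change of variables is triangular and birational, with
$$
\Big|\frac{\partial a_k}{\partial t_k}\Big|=\frac{\delta(h_k)^{1/2}}{\delta(h_{k+1})^{1/2}}\cdot\frac1{|t_k|}.
$$
Multiplying over $k$ gives the formula for $|\Omega|$. The formula for $W$ follows from (2.1). ∎

Conjugation by $\rho^\vee(a)$ defines an isomorphism
$$
Y_q\xrightarrow{\ \sim\ }Y_{q\,c_1(a)} .\tag{3.1}
$$
It multiplies $W$ and each $t_k$ by $a$, and it preserves $\mathrm{wt}$ and $|\Omega|$.

## 4. Non-archimedean superpotential polytopes and Whittaker vectors

### 4.1. The sets $Y_q(R)$

Put $r_R=\rho^\vee(\varpi^R)$ and $U_R=r_R^{-1}U(\mathcal O)r_R$. A subscript $R$ on a subgroup of $U$ denotes its intersection with $U_R$.

**Definition 4.1.** We set $Y_q(R)=B^-(F)\cap U_R\,q\bar w\,U_R$.

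By (∗), a point lies in $Y_q(R)$ exactly when $n$ and $u$ in (2.1) lie in $U_R$. So these sets are compact and open, and they exhaust $Y_q(F)$.

**Example 4.2.** For $X=\mathbb P^1$ we have $W=t+q/t$. If $q$ has valuation $r$, then $Y_q(R)$ is given by $-R\le\operatorname{val}t\le r+R$. This is the preimage of the superpotential polytope of $\mathcal O(r)\otimes K_X^{-R}$. For $r\ge-1$ one finds
$$
I_1(q,1)=(r+1)(1-p^{-1})-2p^{-1}=(r+1)-(r+3)p^{-1},
$$
as Corollary 1.3 predicts. For $r=-2$ one obtains a Kloosterman sum. So ampleness cannot be weakened to nefness in Theorem 1.2.

### 4.2. Whittaker vectors

Let $V=V(\chi)$ be the space of locally constant functions $f$ on $G(F)$ with
$$
f(bg)=(\chi\delta^{-1/2})(b)f(g)\qquad\text{for }b\in B^-(F).
$$
The group $G(F)$ acts by right translation. Let $\Psi(u)=\psi(-e(u))$, a character of $U(F)$.

Let $K_R$ be the kernel of $G(\mathcal O)\to G(\mathcal O/\varpi^R)$. For $R\ge1$ put
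$$
H_R=r_R^{-1}\,U(\mathcal O)K_R\,r_R=U_RB_R^-,\qquad\text{where }B^-_R=H_R\cap B^-(F).
$$
The groups $B_R^-$ decrease to the identity. The character $\Psi$ of $U_R$ extends to $H_R$, trivially on $r_R^{-1}K_Rr_R$. After conjugation by $r_R$ it becomes the character
$$
\Psi_R(uk)=\psi(-\varpi^{-R}e(u))
$$
of $U(\mathcal O)K_R$. We also write $\Psi_R$ for the character of $U(F)$ given by the same formula.

From now on $\chi$ has level $m$, and $R\ge m$.

**Lemma 4.3.** *The vectors in $V$ on which $H_R$ acts by $\Psi$ form a line. It is spanned by a function $f_R$ with support $B^-(F)U_R$ and $f_R(1)=1$.*

*Proof.* The function $f_R$ exists because $\chi$ and $\Psi$ are trivial on $B_R^-$.

For uniqueness, conjugate by $r_R$ and let $f$ transform by $\Psi_R$. Every double coset of $B^-(F)$ and $U(\mathcal O)K_R$ contains an element $\bar vk$ with $v\in\mathsf W$ and $k\in K_1$.

If $v\ne1$, choose $i$ with $v\alpha_i<0$, and choose $x\in x_i(\varpi^{R-1}\mathcal O)$ with $\Psi_R(x)\ne1$. Since $x$ and $k$ commute modulo $K_R$,
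$$
\Psi_R(x)f(\bar vk)=f(\bar vkx)=f(\bar vxk)=f(\bar vk).
$$
Hence $f(\bar vk)=0$. If $v=1$, then $k\in B^-(F)U(\mathcal O)$. So $f$ is determined by $f(1)$. ∎

Suppose $f\in V$ is fixed by $B_R^-$. Then its $\Psi$-average over $U_R$ equals its $\Psi$-average over $H_R$. Lemma 4.3 gives
$$
\int_{U_R}\Psi(u)^{-1}\,uf\,du=\ell(f)\,f_R,\qquad\text{where }\ \ell(f)=\int_{U_R}\Psi(u)^{-1}f(u)\,du .\tag{4.1}
$$
Since $f_R$ vanishes on $U(F)\setminus U_R$, the number $\ell(f)$ does not change when $R$ increases. Thus $\ell$ is a linear functional on all of $V$, and $\ell(uf)=\Psi(u)\ell(f)$ for $u\in U(F)$. We put
$$
E_R(g)=\ell(gf_R).
$$
This function transforms by $\Psi$ under $U(F)$ on the left and under $H_R$ on the right.

**Proposition 4.4.** *If $\lambda+Rc_1$ is nef, then $q\bar wf_R$ is fixed by $B_R^-$, and*
$$
E_R(q\bar w)=\operatorname{vol}(U_{L,R})\,\delta(q)^{1/2}\,I_R(q,\chi).
$$

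*Proof.* We have $r_R\,q\bar w\,r_R^{-1}=t\bar w$, where $t=q\,c_1(\varpi^R)$ is dominant. Hence $t\bar wK_R(t\bar w)^{-1}=tK_Rt^{-1}$ contains $K_R\cap B^-(F)$. This proves the first claim.

By (4.1) and (∗),
$$
E_R(q\bar w)=\operatorname{vol}(U_{L,R})\int_{N_R}\psi(e(n))\,f_R(nq\bar w)\,dn .
$$
The integrand is non-zero exactly when $b=nq\bar wu$ lies in $B^-(F)$ for some $u\in U_R$. It then equals $\psi(W(b))\,(\chi\delta^{-1/2})(b)$. Finally $dn=\delta(q)\,dn_0$, and (2.2) gives the formula. ∎

## 5. The proof that the integrals stabilise

The next proposition is the reason that the mirror contributes nothing at infinity.

**Proposition 5.1.** *Suppose $\lambda+mc_1$ is nef and $n'\in N'(F)$. If $E_m(q\bar wn')\neq0$, then $n'\in U_m$.*

*Proof.* Put $E(g)=E_m(r_m^{-1}gr_m)$. It transforms by $\Psi_m$ under $U(F)$ on the left and under $U(\mathcal O)K_m$ on the right. We must show that if $t\in Z(F)$ is dominant, $u\in N'(F)$ and $E(t\bar wu)\ne0$, then $u\in U(\mathcal O)$.

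By the Iwasawa decomposition,
$$
\bar wu=u'\mu(\varpi)k\tag{5.1}
$$
with $u'\in U(F)$, $k\in G(\mathcal O)$ and $\mu$ a cocharacter. Evaluating characters of $G$ shows that $\mu$ lies in the rational span of the coroots. Let $B\bar vU$ be the Bruhat cell containing the reduction of $k$. Then
$$
E(t'\bar vk_1)\neq0\qquad\text{for some }t'\in t\mu(\varpi)T(\mathcal O)\text{ and }k_1\in K_1 .
$$
We will show that $\mu=0$.

*Step 1: constraints on $t'$ and $v$.* For $x\in x_i(\varpi^m\mathcal O)\subset K_m$ we have $E(t'x\bar vk_1)=E(t'\bar vk_1)$. So $\Psi_m(t'xt'^{-1})=1$ for all such $x$, and $t'$ is dominant.

Suppose $v\alpha_i>0$, and let $x\in x_i(\varpi^{m-1}\mathcal O)$. As $x$ commutes with $k_1$ modulo $K_m$, we obtain
$$
\Psi_m(x)=\Psi_m(t'\bar vx\bar v^{-1}t'^{-1}).
$$
The left side is a non-trivial character of $x$. So $v\alpha_i$ is a simple root, and its value on $t'$ is a unit. Let $A$ be the set of simple roots $v\alpha_i$ which arise in this way.

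We claim that $v=w_Aw_0$. The element $vw_0$ sends $|A|$ simple roots onto $-A$. It sends the other simple roots to positive roots, and by linear independence these are not in $\Phi_A$. Thus $w_Avw_0$ keeps every simple root positive, and so it is the identity.

*Step 2: constraints on $\mu$.* Fix $i$. Choose a character $\omega$ of $T$ which is positive on $\alpha_i^\vee$ and zero on the other simple coroots. Consider the Weyl module over $\mathbb Z$ with lowest weight $-\omega$. Let $z_-$ and $z_+$ generate its lowest and highest weight spaces, and let $\xi$ be the coefficient of $z_-$. Then $\xi$ is $U$-invariant, so (5.1) gives
$$
\xi(\bar wu\,z)=\varpi^{-\langle\omega,\mu\rangle}\,\xi(kz)\qquad\text{for all }z.
$$

For $z=\bar w^{-1}z_-$ the left side is $1$, because $\bar wu\bar w^{-1}\in U^-$. Hence $\langle\omega,\mu\rangle\ge0$.

Now suppose $\alpha_i\notin A$, and take $z=z_+$. The left side is $\xi(\bar wz_+)$, which is integral. Moreover $\xi(kz_+)$ is a unit, because $\bar vz_+$ has weight $-w_A\omega=-\omega$. Hence $\langle\omega,\mu\rangle\le0$.

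It follows that $\mu=\sum_{\alpha\in A}n_\alpha\alpha^\vee$ with all $n_\alpha\ge0$.

*Step 3: conclusion.* For $\alpha\in A$, the value $\alpha(t')$ is a unit and $\alpha(t)$ is integral. So $\langle\alpha,\mu\rangle\le0$. Pairing $\mu$ with the sum of the positive roots of $\Phi_A$ gives $2\sum n_\alpha\le0$. Therefore $\mu=0$.

Now $k\bar w^{-1}=u'^{-1}\cdot\bar wu\bar w^{-1}$ lies in $G(\mathcal O)\cap U(F)U^-(F)$. The functions $g\mapsto\xi(gz_-)$, whose non-vanishing defines the open cell $UTU^-$, all equal $1$ on it. So it is an $\mathcal O$-point of that cell. By uniqueness of the factorisation, $\bar wu\bar w^{-1}$ is integral. ∎

*Proof of Theorem 1.1.* Let $R\ge m$. We have $\ell(f_m)=\operatorname{vol}(U_m)$. Applying (4.1) to $f_m$ gives
$$
\operatorname{vol}(U_m)\,E_R(q\bar w)=\int_{U_R}\Psi(u)^{-1}E_m(q\bar wu)\,du .
$$
Write $U_R=U'_{L,R}N'_R$. By (∗) and Proposition 5.1, the right side equals
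$$
\operatorname{vol}(U_{L,R})\operatorname{vol}(N'_m)\,E_m(q\bar w).
$$
Hence $E_R(q\bar w)/\operatorname{vol}(U_{L,R})$ does not depend on $R$. By Proposition 4.4, neither does $I_R$.

Let $\varepsilon$ be the idempotent of the Hecke algebra attached to $(H_m,\Psi)$. By (4.1) and Proposition 4.4,
$$
\varepsilon\,q\bar w\,f_m=\frac{\operatorname{vol}(U_{L,m})}{\operatorname{vol}(U_m)}\,\delta(q)^{1/2}\,I(q,\chi)\,f_m .\tag{5.2}
$$
By Lemma 4.3, this scalar is the trace of $\varepsilon\,q\bar w\,\varepsilon$ on $V(\chi)$. The representations $V(\chi)$ and $V(v\chi)$ have the same composition factors [BZ, Theorem 2.9], and hence the same traces. So $I(q,v\chi)=I(q,\chi)$. ∎

## 6. The Gamma formula

Let $J\subset J'$, and let $Q=MN_Q$ be the standard parabolic of type $J'$. It corresponds to a contraction of $X$ whose fibre is a flag variety of the dual group of $M$. The group $M$ has connected centre $Z_M$, so everything above applies to it. We write $I^M(q,\chi)$ for the integral attached to $(M,J)$. If $J=J'$, then $I^M(q,\chi)=\chi(q)$.

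Put $D=0$ if $m=1$, and $D=|G(\mathcal O/\varpi^m)|$ otherwise.

**Theorem 6.1.** *Let $\chi$ have level $m$, with $\chi\circ\alpha^\vee\ne1$ for all roots $\alpha$. Suppose that $\lambda+mc_1$ is nef, and that $\langle\alpha_i,\lambda+mc_1\rangle\ge m+D$ for all $i\notin J'$. Then*
$$
I(q,\chi)=\sum_{v\in\mathsf W_{J'}\backslash\mathsf W}I^M(q,v\chi)\prod_{\alpha\in\Phi^+\setminus\Phi_{J'}}\Gamma\big((v\chi\circ\alpha^\vee)^{-1}\big).
$$

Theorem 1.2 is the case $J'=J$.

Fix $z_0\in Z_M(F)$ with $\alpha_i(z_0)=\varpi$ for all $i\notin J'$. Call $\chi$ *generic* if the numbers $(v\chi)(z_0)$, for $v\in\mathsf W_{J'}\backslash\mathsf W$, are distinct. Generic characters are Zariski dense among the unramified twists of any character. The integrals $I$ and $I^M$ are Laurent polynomials in the twist, since they are taken over compact sets. So it suffices to prove the theorem for generic $\chi$.

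### 6.1. The shape of the formula

Let $\pi:V\to V_{N_Q}$ be the projection to the Jacquet module. We use two standard results.

- *The geometric lemma* [BZ, 2.12]. The module $V_{N_Q}$ has a filtration with quotients $\delta_Q^{1/2}\otimes V^M(v\chi)$, one for each coset in $\mathsf W_{J'}\backslash\mathsf W$. Here $V^M$ denotes the principal series of $M$, and $\delta_Q$ is the modulus character of $Q$.
- *Jacquet's lemma* [Ca, 3.3.3]. If a compact open subgroup $C$ has an Iwahori factorisation with respect to $Q$, then $\pi$ maps $V^C$ onto $(V_{N_Q})^{C\cap M}$.

For generic $\chi$ the filtration splits, because $z_0$ has distinct eigenvalues on the quotients.

**Lemma 6.2.** *For generic $\chi$ there are constants $c_v(\chi)$, independent of $J\subset J'$ and of $q$, such that*
$$
I(q,\chi)=\sum_vc_v(\chi)\,I^M(q,v\chi)
$$
*for all $q$ as in Theorem 6.1.*

*Proof.* Put $r=r_m$ and $C=r^{-1}N_Q(\mathcal O)K_mr$, and let $e_C$ denote averaging over $C$. The group $C$ has Iwahori factorisations with respect to both $B$ and $Q$. In particular
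$$
e_C\,\tau\,e_C\,\tau'\,e_C=e_C\,\tau\tau'\,e_C\qquad\text{for dominant }\tau,\tau' .\tag{6.1}
$$

*Step 1: lifting the Jacquet module.* The operator $S=e_Cz_0e_C$ on $V^C$ lifts the invertible operator $z_0$ on $(V_{N_Q})^{C\cap M}$. It is nilpotent on $V^C\cap\ker\pi$. Indeed, $S^k$ is the average over $z_0^{-k}N_{Q,m}z_0^k$ followed by $z_0^k$, and these groups exhaust $N_Q(F)$.

This kernel has dimension at most $D$. For $m>1$ this is clear. For $m=1$ we have
$$
\dim V^C\le\big|B^-(\mathbb F)\backslash G(\mathbb F)/N_Q(\mathbb F)\big|=|\mathsf W_{J'}\backslash\mathsf W|\cdot\big|(B^-\cap M)(\mathbb F)\backslash M(\mathbb F)\big| .
$$
By the geometric lemma, the right side is $\dim(V_{N_Q})^{C\cap M}$. So the kernel is zero by Jacquet's lemma.

In both cases $\pi$ maps $V_0=S^DV^C$ isomorphically onto $(V_{N_Q})^{C\cap M}$.

*Step 2: passing to $V_0$.* Write $\bar w=\bar w_1\bar w_2$, with $w_1=w_Jw_{J'}$ and $w_2=w_{J'}w_0$. Put
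$$
\varphi=r^{-1}\bar w_2r\,f_m,\qquad \ell'=\ell\circ z_0^m,\qquad z_1=z_0^{-m}\,(\rho^\vee-w_2\rho^\vee)(\varpi^m)\in Z_M(F).
$$
None of these depends on $J$ or $q$. With $g=qz_1\bar w_1\in M(F)$ we have $E_m(q\bar w)=\ell'(g\varphi)$. Moreover $g=\tau\kappa$, where
$$
\tau=z_0^{-m}q\,c_1(\varpi^m),\qquad\kappa=r^{-1}\bar w_1r .
$$
The element $\kappa$ normalises $C$. The hypothesis on $q$ says precisely that $z_0^{-D}\tau$ is dominant.

The functional $\ell'$ is invariant under $C\cap U$, and it transforms by $\Psi$ under $U\cap M$. The vector $\varphi$ is fixed by $r^{-1}K_mr$, and $gN_{Q,m}g^{-1}\subset N_{Q,m}$. Therefore $\ell'(g\varphi)=\ell'(ge_C\varphi)$. The vector $ge_C\varphi$ is fixed by $C\cap B^-$, so
$$
E_m(q\bar w)=\ell'(e_C\,g\,e_C\varphi).
$$
By (6.1), the vector $e_Cge_C\varphi$ lies in $V_0$.

*Step 3: applying (5.2) to $M$.* Transport $\ell'|_{V_0}$ to a functional $\bar\ell$ on $(V_{N_Q})^{C\cap M}$. The group $H_m\cap M$ normalises $C$ and commutes with $z_0$, so it preserves $V_0$. Hence $\bar\ell$ transforms by $\Psi$ under this group. If $\varepsilon_M$ is the corresponding idempotent, we obtain
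$$
E_m(q\bar w)=\bar\ell\big(\varepsilon_M\,g\,\pi(\varphi)\big).
$$

By (∗) for $w_2$, the group $H_m\cap M$ acts on $\varphi$ by $\Psi$. So Lemma 4.3 and (5.2) for $M$ apply to each component $\varphi_v$ of $\pi(\varphi)$. They give
$$
\varepsilon_M\,g\,\varphi_v=\frac{\operatorname{vol}(U_{L,m})}{\operatorname{vol}(U_m\cap M)}\,\delta(qz_1)^{1/2}\,(v\chi)(z_1)\,I^M(q,v\chi)\,\varphi_v .
$$
Now compare with Proposition 4.4. The factors $\operatorname{vol}(U_{L,m})$ and $\delta(q)^{1/2}$ cancel. The remaining constants depend on neither $J$ nor $q$. ∎

### 6.2. The coefficients

To compute the $c_v$ we may take $J=J'$. Then for large $k$,
$$
I(z_0^k,\chi)=\sum_vc_v(\chi)\,(v\chi)(z_0)^k .\tag{6.2}
$$
Solving a Vandermonde system shows that $c_v$ is a rational function of the unramified twist of $\chi$. Let $c_{\mathrm{id}}$ be the coefficient of the identity coset. The symmetry in Theorem 1.1 gives $c_v(\chi)=c_{\mathrm{id}}(v\chi)$. The next lemma therefore completes the proof of Theorem 6.1.

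**Lemma 6.3.** *Put $\eta_k=(\chi\circ\gamma_k^\vee)^{-1}$. Then $c_{\mathrm{id}}(\chi)=\prod_k\Gamma(\eta_k)$.*

*Proof.* By rationality we may restrict to a non-empty open set of twists. Write $|\chi\circ\alpha^\vee|=|\cdot|^{-\sigma_\alpha}$. We assume that $\sigma_\alpha>0$ for all $\alpha>0$, and that $\sum_{\alpha>0}\sigma_\alpha<1$.

Then $|\chi(z_0)|>|(v\chi)(z_0)|$ for $v\notin\mathsf W_J$. By (6.2), $c_{\mathrm{id}}$ is the limit of $\chi(q)^{-1}I(q,\chi)$ as $q$ runs through the powers of $z_0$.

We compute this limit in the chart of Lemma 3.1, where $e_i(u)=\sum_{j_k=i}t_k$. Put
$$
d\nu=\prod_k\eta_k(t_k)\frac{dt_k}{|t_k|},\qquad \Sigma_R=\{t:|e_i(u)|\le p^R\text{ for all }i\}.
$$
The measure $|\nu|$ is finite on $\Sigma_R$. Indeed, if $\sigma,\sigma'>0$ and $\sigma+\sigma'<1$, then the convolution of $|t|^{\sigma-1}$ and $|t|^{\sigma'-1}$ converges. By homogeneity it is a multiple of the locally integrable function $|t|^{\sigma+\sigma'-1}$.

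Fix $R\ge m$. The set $\{u\in U_R\}$ is contained in $\Sigma_R$. Also $qn_0q^{-1}\to1$ pointwise as $q$ runs through the powers of $z_0$. By Theorem 1.1 and dominated convergence,
$$
c_{\mathrm{id}}=\int_{u\in U_R}\psi\Big(\sum_kt_k\Big)\,d\nu .\tag{6.3}
$$

Consider the rescalings $t_k\mapsto\epsilon_{j_k}t_k$, with one parameter $\epsilon_i\in1+\varpi^m\mathcal O$ for each simple root. They preserve $\nu$ and the box $\{|t_k|\le p^R\}$. They also preserve $\{u\in U_R\}$, since they come from conjugation by $T(\mathcal O)$.

The average of $\psi(\sum t_k)$ over these rescalings vanishes outside $\Sigma_m$. So the integral over either set is unchanged if we intersect that set with $\Sigma_m$. As $R\to\infty$, both intersections increase to $\Sigma_m$, where $|\nu|$ is finite. Hence (6.3) equals the limit of the integrals over the boxes. That limit is $\prod_k\Gamma(\eta_k)$. ∎

## 7. Polyvector fields

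*Proof of Corollary 1.3.* If $\eta$ is unramified and $\eta(\varpi)=z$, then
$$
\Gamma(\eta)=\frac{1-p^{-1}}{1-z}-\frac{1}{pz}=\frac{1-p^{-1}z^{-1}}{1-z}.
$$
Write $s^\mu=\chi(\mu(\varpi))$. For regular $s$, Theorem 1.2 becomes
$$
I(q,\chi)=\sum_{v\in\mathsf W/\mathsf W_J}s^{v\lambda}\prod_{\alpha\in\Phi^+\setminus\Phi_J}\frac{1-p^{-1}s^{v\alpha^\vee}}{1-s^{-v\alpha^\vee}} .\tag{7.1}
$$

At the fixed point $v$, the tangent weights are the $v\alpha^\vee$, and the weight of $\mathcal L_\lambda$ is $v\lambda$. So (7.1) is the Atiyah–Bott fixed point formula for the class
$$
\sum_j(-p^{-1})^j\,\textstyle\bigwedge^jT_X\otimes\mathcal L_\lambda .
$$
Both sides of the corollary are Laurent polynomials in $s$, so it holds for all $s$. ∎

**Remark 7.1.** The right side of (7.1) is $(-p)^{-d}P_{\lambda+c_1}(s;p)$, where $P_\mu(s;t)$ is the Hall–Littlewood polynomial [Ma]. Every dominant weight is ample on exactly one flag variety. So every Hall–Littlewood polynomial occurs as a mirror integral.

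## 8. Exponential sums and critical points

*Proof of Theorem 1.4.* Let $\lambda_0$ be the valuation of $q_0$, and choose $R_0$ with $\lambda_0+R_0c_1$ nef. The isomorphism (3.1) maps $Y_{q_0}(R_0)$ onto $Y_q(R)$, where $R=R_0-\operatorname{val}a$. We have $\lambda+Rc_1=\lambda_0+R_0c_1$. So as soon as $R\ge m$, Theorem 1.1 gives
$$
I(q,\chi)=\int_{Y_{q_0}(R_0)}\psi(aW)\,\chi(\mathrm{wt})\,|\Omega| .\tag{8.1}
$$
The domain is compact and does not depend on $a$.

For (1), take $R_0=0$. In the coordinate $n$, the set $Y_{q_0}(0)$ consists of the points of $N(\mathcal O)$ whose reduction lies in $Y_{q_0}(\mathbb F)$. On this set $|\Omega|=dn$, and the integrand depends only on the reduction of $n$. Each residue class has volume $p^{-d}$, which gives the formula.

For (2), note that non-degenerate critical points are isolated points of the critical scheme. So there are finitely many, and we may choose $R_0$ so that $Y_{q_0}(R_0)$ contains them all. Now (8.1) has an analytic phase with non-degenerate critical points, and a locally constant amplitude of compact support. For large $|a|$, such an integral equals the sum of the Gaussian integrals of the quadratic parts at the critical points [He]. These are evaluated in [We], and give the stated terms. ∎

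**Remark 8.1.** Let $\chi$ be tame, with $\chi\circ\alpha^\vee\neq1$ for all roots, and let $\lambda+c_1$ be any nef class. Take $J'$ to be the set of simple roots which vanish on it. Then Theorem 6.1 applies, and Theorem 1.4(1) evaluates each $I^M$ after a translation by the centre of $M$. So $I(q,\chi)$ is determined by the contraction which $\mathcal L_\lambda\otimes K_X^{-1}$ defines. Its base contributes Gamma factors, and its fibre contributes an exponential sum over $\mathbb F$.
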